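\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{redrule}{Rule}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\KC}{\textsc{$K$-Cycle}}
\DeclareMathOperator{\rank}{rank}

\title{Differentiating the Tutte Matrix:\\ A Polynomial Kernel for the K-set-cycle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \KC{} problem asks whether an undirected graph has a cycle through a given set~$K$ of~$k$
vertices. Wahlstr\"om (STACS, 2013) gave a randomized compression of the problem into~$\Oh(k^3)$
bits, with a target language that is not known to be in NP, and asked whether there is a proper
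polynomial kernel. We show that there is: \KC{} has a randomized kernel with~$\Oh(k^4)$ vertices
and~$\Oh(k^5)$ edges, with one-sided and exponentially small error. The kernel comes from two
reduction rules on the graph. One deletes a simplicial vertex. The other adds an edge whose
first-order effect on a block of the inverse of a Tutte-like matrix is spanned by the effects of
the existing edges and vertices. By the same method we improve the size of the randomized
compression from~$\Oh(k^3)$ to~$\Oh(k^2\log k)$ bits.
\end{abstract}

\section{Introduction}

Kernelization is the framework in which parameterized complexity studies
preprocessing~\cite{FominLSZ19}. A \emph{polynomial kernel} is a polynomial-time algorithm that
replaces an instance with parameter~$k$ by an equivalent instance of the same problem, of size
polynomial in~$k$. If the output may be an instance of some other problem, one speaks of a
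\emph{polynomial compression}. The difference rarely matters. The standard lower bound
techniques~\cite{BodlaenderDFH09,FortnowS11,Drucker12} exclude both at once, and a compression of an
NP-hard problem into a language in NP can be turned into a kernel by reducing back.

The best-known case where it has mattered is \KC{}: given an undirected graph~$G$ and a set~$K$
of~$k$ \emph{terminals}, decide whether some simple cycle visits all of them. The problem is
fixed-parameter tractable by the work of Robertson and Seymour~\cite{RobertsonS95}.
Kawarabayashi~\cite{Kawarabayashi08} improved the dependence on~$k$, and Bj\"orklund, Husfeldt and
Taslaman~\cite{BjorklundHT12} gave a randomized algorithm with running time~$2^kn^{\Oh(1)}$. Two close
relatives, finding a cycle of length at least~$k$ and \textsc{Disjoint Paths}, have no polynomial
compression unless the polynomial hierarchy collapses~\cite{BodlaenderDFH09,BodlaenderTY11}.
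Nevertheless, Wahlstr\"om~\cite{Wahlstrom13} found a randomized compression of \KC{}
into~$\Oh(k^3)$ bits.

The output of his compression is a small matrix, and the answer is obtained by summing~$2^{k-1}$
determinants. This question is not known to be in NP, so no kernel follows. Wahlstr\"om asked for a
polynomial kernel, and beyond that for one given by reduction rules on the graph; the question is
repeated in~\cite{Wahlstrom24}. Gahlawat, Rathod and Zehavi~\cite{GahlawatRZ25} gave a kernel of
size~$k\log^{\Oh(1)}k$ for planar graphs. They describe \KC{} on general graphs as the only natural
problem known to have a polynomial compression but not known to have a polynomial kernel.

\subparagraph*{Our results.}
We answer both questions. Theorem~\ref{th:kernel} gives a randomized kernel for \KC{} on general
graphs, with~$\Oh(k^4)$ vertices and~$\Oh(k^5)$ edges. Positive instances always stay positive, and a
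negative instance becomes positive with probability at most~$2^{-n}$. Randomness is used only to
compute ranks of matrices of polynomials.

We start from the encoding of~\cite{Wahlstrom13}, in the following form. There is a~$2k\times 2k$
matrix~$S$, whose entries are rational functions in variables attached to the edges and vertices
of~$G$, and a fixed polynomial~$f$, such that~$G$ has no~$K$-cycle exactly when~$f(S)$ is identically
zero. We differentiate this identity. The first derivatives give a test, by linear algebra in
dimension~$\Oh(k^2)$, which certifies that an edge can be added without changing the answer. The
second derivatives show that for all but~$\Oh(k^4)$ vertices, every pair of neighbours passes the
test. Once the neighbourhood of a vertex is a clique, the vertex can be removed.

The same test also improves the compression. Theorem~\ref{th:compress} reduces its size
to~$\Oh(k^2\log k)$ bits, with false negatives as the only errors, as in~\cite{Wahlstrom13}. For
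comparison, the case~$K=V(G)$ is \textsc{Hamiltonian Cycle}, so by a result of Jansen and
Pieterse~\cite{JansenP17} there is no deterministic compression of size~$\Oh(k^{2-\varepsilon})$, for
any~$\varepsilon>0$, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

\subparagraph*{Related work.}
Sections~\ref{sec:pre} and~\ref{sec:matrix} restate Wahlstr\"om's
construction~\cite{Wahlstrom13}, with variables in place of ones on the diagonal. The plan of
bounding a set of essential vertices algebraically and bypassing the others is that of the
cut-covering lemma of Kratsch and Wahlstr\"om~\cite{KratschW20}, which was extended to Mader path
packings in~\cite{Wahlstrom24}. Those proofs use representative sets, which play no role here.
Adding edges that do not affect the existence of a cycle goes back to the closure of Bondy and
Chv\'atal~\cite{BondyC76}, where the condition is on degrees. Jacobians have been used to reduce the
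number of variables in identity testing~\cite{BeeckenMS13}, and Geelen~\cite{Geelen00} chooses values
for the variables of the Tutte matrix one at a time, guided by ranks. In Lemma~\ref{lm:essential} we
multiply a matrix entrywise by a transposed one, as in the rank bound for fooling
sets~\cite{DietzfelbingerHS96}. For recent work on \KC{} under other parameters,
see~\cite{BentertCW26}.

\subparagraph*{Organization.}
Section~\ref{sec:prel} collects the algebraic facts we need. Section~\ref{sec:main} presents the
matrix, the reduction rules, the bound on essential vertices, the kernel and the compression, in
this order.

\section{Preliminaries}\label{sec:prel}

\subparagraph*{Kernels and compressions.}
A \emph{randomized compression of size~$h$} is a randomized polynomial-time algorithm that maps an
instance with parameter~$k$ to a string of at most~$h(k)$ bits, such that, up to a stated error
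probability, the instance is positive if and only if the string belongs to a fixed language. It is a
\emph{randomized kernel} if this language is the original problem. A \emph{false positive} is a
negative instance mapped to a positive one, and a \emph{false negative} is the reverse. All graphs
are simple.

\subparagraph*{Matrices.}
Every field in this paper has characteristic two, so determinants carry no signs. We write~$A[I,J]$
for the submatrix with rows~$I$ and columns~$J$, and~$A[I]$ for~$A[I,I]$. If~$M$ is an invertible
matrix indexed by~$U$, and~$I,J\subseteq U$ have the same size, then Jacobi's identity states that
\begin{equation}\label{eq:jacobi}
\det M\cdot\det\bigl(M^{-1}[I,J]\bigr)=\det M[U\setminus J,\,U\setminus I].
\end{equation}
For the entrywise product~$A\circ B$ we have
\begin{equation}\label{eq:hadamard}
\rank(A\circ B)\le\rank A\cdot\rank B
\qquad\text{and}\qquad
\rank(A\circ A)\le\rank A.
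\end{equation}
Both follow by writing the matrices as sums of matrices of rank one; the second uses that squaring
is additive in characteristic two.

\subparagraph*{Rational functions.}
On a field of rational functions, the formal partial derivatives commute and obey the product and
chain rules. For any such derivative~$\partial$, applied entrywise to matrices,
\begin{equation}\label{eq:diff}
\partial(c^2)=0
\qquad\text{and}\qquad
\partial(M^{-1})=M^{-1}(\partial M)M^{-1}.
\end{equation}
We also use that a field generated over~$\GF(2)$ by~$N$ elements contains at most~$N$ algebraically
independent elements.

\subparagraph*{Computing ranks.}
By the Schwartz-Zippel lemma~\cite{Schwartz80,Zippel79}, a non-zero polynomial of total degree~$\delta$
over a finite field~$F$ vanishes at a uniformly random point with probability at most~$\delta/|F|$.
Apply this to a largest non-zero minor of a matrix with~$d$ rows, whose entries are polynomials of
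degree at most~$\delta$. It follows that a random evaluation has the same rank as the matrix, except
with probability at most~$d\delta/|F|$. Extension fields of a given degree can be constructed in time
polynomial in the degree~\cite{Shoup90}.

\section{An Algebraic Kernelization}\label{sec:main}

A \emph{$K$-cycle} is a simple cycle that contains every vertex of~$K$. We study the following
problem.

\begin{quotation}
\noindent\KC{}
\\ \noindent {\bf Input:} An undirected graph~$G=(V,E)$ and terminals~$K\subseteq V$
\\ \noindent {\bf Parameter:} $k=|K|$
\\ \noindent {\bf Question:} Does~$G$ contain a~$K$-cycle?
\end{quotation}

Instances with~$k\le1$ can be solved in polynomial time, so we assume~$k\ge2$.

\subsection{Graph preprocessing}\label{sec:pre}

Call an instance \emph{normal} if~$K=\{t_1,\dots,t_k\}$ is independent, each~$t_i$ has exactly two
neighbours~$s_i,s_i'$, and these~$2k$ neighbours are distinct.

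\begin{lemma}[\cite{Wahlstrom13}]\label{lm:normal}
Every instance can be transformed in polynomial time into an equivalent normal instance with the
same number of terminals.
\end{lemma}
\begin{proof}
Subdivide the edges between terminals. Then, for each~$i$, create two vertices~$s_i,s_i'$ adjacent to
all neighbours of~$t_i$, and make them the only neighbours of~$t_i$. Expanding each~$t_i$ into the
path~$s_it_is_i'$ turns a~$K$-cycle of the subdivided graph into one of the new graph. Conversely, a
$K$-cycle of the new graph contains all these paths, and since~$k\ge2$, contracting them leaves a
cycle with at least four vertices.
\end{proof}

From now on all instances are normal. We write
\[
T=\{s_1,s_1',\dots,s_k,s_k'\},\qquad U=V\setminus K,\qquad \Gamma=G[U],\qquad d=k(2k+1).
\]
Thus~$d$ is the dimension of the space of symmetric matrices indexed by~$T$.

\subsection{Matrix construction}\label{sec:matrix}

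Take a variable~$x_e$ for each edge~$e$ of~$\Gamma$ and a variable~$y_v$ for each~$v\in U$, and
let~$\F$ be the field of rational functions in these variables over~$\GF(2)$. Let~$M$ be the
symmetric matrix indexed by~$U$ with
\[
M(u,v)=\begin{cases}
x_{uv}&\text{if }uv\in E(\Gamma),\\
y_v&\text{if }u=v,\\
0&\text{otherwise.}
\end{cases}
\]
For every~$R\subseteq U$, the polynomial~$\det M[R]$ contains the monomial~$\prod_{v\in R}y_v$. In
particular~$M$ is invertible, and we put
\[
W=M^{-1},\qquad S=W[T].
\]
The matrix~$W$ is symmetric, and by~(\ref{eq:jacobi}) all its principal submatrices are non-singular.

An \emph{orientation} is a set~$I\subseteq T$ that contains exactly one of~$s_i,s_i'$ for each~$i$,
and contains~$s_1$. For a matrix~$X$ indexed by~$T$, let
\[
f(X)=\sum_{I}\det X[I,T\setminus I],
\]
where~$I$ ranges over the orientations. Finally, let~$Q=\det M\cdot f(S)$. Our algorithms never
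evaluate~$f$ or~$Q$.

\begin{lemma}\label{lm:cycles}
We have
\begin{equation}\label{eq:Q}
Q=\sum_{(C,\mu)}\ \prod_{e\in E(C)\cap E(\Gamma)}x_e\ \prod_{e\in\mu}x_e^2\
\prod_{v\in U\setminus(V(C)\cup V(\mu))}y_v,
\end{equation}
where~$C$ ranges over the~$K$-cycles of~$G$ and~$\mu$ over the matchings of~$G-V(C)$, including the
empty one. Consequently~$f(S)\neq0$ if and only if~$G$ has a~$K$-cycle. Moreover, viewing~$Q$ as a
polynomial in~$x_e$, its linear coefficient is non-zero if and only if some~$K$-cycle uses~$e$.
\end{lemma}
\begin{proof}
Fix an orientation~$I$ and let~$J=T\setminus I$. By~(\ref{eq:jacobi}), the contribution of~$I$ to~$Q$
is $\det M[U\setminus J,U\setminus I]$. This is the sum of the weights~$\prod_vM(v,\pi(v))$ of all
bijections $\pi\colon U\setminus J\to U\setminus I$. Extend~$\pi$ to a permutation of~$V$ by mapping the
neighbour of~$t_i$ in~$J$ to~$t_i$, and~$t_i$ to its neighbour in~$I$. As~$I$ varies, the non-zero
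terms then correspond bijectively to the permutations of~$V$ such that every vertex is fixed or
mapped to a neighbour, every terminal lies on a cycle of length at least three, and~$t_1$ is mapped
to~$s_1$.

Suppose that such a permutation has a cycle of length at least three that avoids~$t_1$. Among these
cycles, reverse the one containing the least vertex, in some fixed order of~$V$. This is an
involution without fixed points, and it preserves weights because~$M$ is symmetric. Hence these terms
cancel. In each remaining permutation, the cycle through~$t_1$ contains all terminals, and the other
cycles have length one or two. This gives~(\ref{eq:Q}). The exponents of the variables~$x_e$ in a term
determine~$(C,\mu)$, so there is no further cancellation, and the other claims follow.
\end{proof}

\subsection{Reduction rules}

For~$v\in U$, let~$a_v\in\F^T$ be the column of~$W$ indexed by~$v$, restricted to the rows in~$T$. For
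all~$u,w\in U$, adjacent or not, define the symmetric matrices
\[
\xi_u=a_ua_u^\tr,\qquad \xi_{uw}=a_ua_w^\tr+a_wa_u^\tr .
\]
By an \emph{element} we mean a vertex or an edge of~$\Gamma$, and~$\partial_\alpha$ denotes the
derivative with respect to the variable of the element~$\alpha$. By~(\ref{eq:diff}), for all
vertices~$v,w$, edges~$zw$ and elements~$\alpha$,
\begin{equation}\label{eq:da}
\partial_wa_v=W(v,w)\,a_w,\qquad
\partial_{zw}a_v=W(v,z)\,a_w+W(v,w)\,a_z,\qquad
\partial_\alpha S=\xi_\alpha .
\end{equation}
Let~$\LL$ be the span over~$\F$ of the matrices~$\xi_\alpha$, where~$\alpha$ ranges over the elements.
Its dimension is at most~$d$. The two rules are as follows.

\begin{redrule}\label{rule:add}
If~$u,w\in U$ are distinct and non-adjacent, and~$\xi_{uw}\in\LL$, add the edge~$uw$.
\end{redrule}

\begin{redrule}\label{rule:delete}
If the neighbours of a vertex~$v\in U\setminus T$ are pairwise adjacent, delete~$v$.
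\end{redrule}

Both rules keep the instance normal. After each application, $M$ and everything derived from it
refer to the new graph.

\begin{lemma}\label{lm:safe}
Neither rule changes whether~$G$ has a~$K$-cycle.
\end{lemma}
\begin{proof}
For Rule~\ref{rule:delete}, suppose that a~$K$-cycle contains the path~$uvw$. None of these three
vertices is a terminal, so the cycle is not a triangle, and we may replace the path by the edge~$uw$.
The other direction is clear.

For Rule~\ref{rule:add}, suppose that~$G$ has no~$K$-cycle. We must show that~$G'=G+uw$ has none.
Let~$\varphi$ be the differential of~$f$ at~$S$, that is, the~$\F$-linear form
\[
\varphi(Y)=\sum_{s,s'\in T}\frac{\partial f}{\partial X(s,s')}(S)\cdot Y(s,s').
\]
By Lemma~\ref{lm:cycles}, $f(S)$ is the zero function. The chain rule and~(\ref{eq:da}) give
$\varphi(\xi_\alpha)=\partial_\alpha f(S)=0$ for every element~$\alpha$. So~$\varphi$ vanishes on~$\LL$,
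and~$\varphi(\xi_{uw})=0$.

Let~$M'$, $S'$ and~$Q'$ be defined from~$G'$, and let~$x$ be the variable of the new edge. We may
substitute~$x=0$ in the inverse of~$M'$, since~$\det M'$ becomes~$\det M\ne0$. Under this substitution
$S'$ becomes~$S$, and by~(\ref{eq:da}) for~$G'$, the derivative~$\partial S'/\partial x$
becomes~$\xi_{uw}$. The linear coefficient of~$Q'$ in~$x$ is therefore
\[
\frac{\partial Q'}{\partial x}\Big|_{x=0}
=\frac{\partial\det M'}{\partial x}\Big|_{x=0}\cdot f(S)+\det M\cdot\varphi(\xi_{uw})=0 .
\]
By Lemma~\ref{lm:cycles}, no~$K$-cycle of~$G'$ uses~$uw$, so~$G'$ has no~$K$-cycle.
\end{proof}

\subsection{Essential vertices}\label{sec:essential}

We next show that one of the rules applies to every large instance.

\begin{definition}
A vertex~$v\in U$ is \emph{essential} if it has neighbours~$u,w$ in~$\Gamma$ with~$\xi_{uw}\notin\LL$.
\end{definition}

Fix an~$\F$-linear form~$\lambda$ on the symmetric matrices indexed by~$T$ that vanishes on~$\LL$ and
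is non-zero on every~$\xi_{uw}$ outside~$\LL$. Such a form exists: each such~$\xi_{uw}$ excludes a
proper subspace of the forms vanishing on~$\LL$, and a vector space over the infinite field~$\F$ is
not a finite union of proper subspaces. Define a matrix~$\Lambda$ indexed by~$U$, and a matrix~$H$
indexed by the elements, by
\[
\Lambda(u,w)=\lambda(\xi_{uw}),\qquad H(\alpha,\beta)=\lambda(\partial_\beta\xi_\alpha).
\]
Both matrices have small rank.

\begin{lemma}\label{lm:ranks}
The matrices~$\Lambda$ and~$H$ are symmetric, and~$\rank\Lambda\le2k$. Every linear relation among the
matrices~$\xi_\alpha$ also holds among the corresponding rows of~$H$. In particular, $\rank H\le d$.
\end{lemma}
\begin{proof}
The formula~$\langle a,b\rangle=\lambda(ab^\tr+ba^\tr)$ defines a symmetric bilinear form on~$\F^T$, and
$\Lambda(u,w)=\langle a_u,a_w\rangle$. This proves the claims about~$\Lambda$. The matrix~$H$ is symmetric
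because $\partial_\beta\xi_\alpha=\partial_\beta\partial_\alpha S$.

Let~$\partial_\beta\lambda$ be the linear form obtained by differentiating the~$d$ coefficients
of~$\lambda$. Differentiating the equation~$\lambda(\xi_\alpha)=0$ gives
$H(\alpha,\beta)=(\partial_\beta\lambda)(\xi_\alpha)$. Thus row~$\alpha$ of~$H$ is the image of~$\xi_\alpha$
under a linear map that does not depend on~$\alpha$.
\end{proof}

On the other hand, $\Lambda$ and~$H$ determine many entries of~$W$. It will be important that the
coefficient of~$W$ in the following identities is a square.

\begin{lemma}\label{lm:identity}
For all edges~$vu$ and~$zw$ of~$\Gamma$, not necessarily distinct or disjoint,
\begin{equation}\label{eq:key}
\begin{split}
W(v,z)\,\Lambda(u,w)^2={}&\Lambda(u,w)H(vu,zw)+\Lambda(u,z)H(vu,w)\\
&+\Lambda(v,w)H(u,zw)+\Lambda(v,z)H(u,w).
\end{split}
\end{equation}
For every edge~$vu$ and every vertex~$w$ of~$\Gamma$,
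\begin{equation}\label{eq:key2}
W(v,w)\,\Lambda(u,w)^2=\Lambda(u,w)H(vu,w)+\Lambda(v,w)H(u,w).
\end{equation}
\end{lemma}
\begin{proof}
By the product rule, $H(u,\beta)=\langle\partial_\beta a_u,a_u\rangle$ and
$H(vu,\beta)=\langle\partial_\beta a_v,a_u\rangle+\langle a_v,\partial_\beta a_u\rangle$.
Substituting~(\ref{eq:da}), we obtain
\begin{align*}
H(vu,zw)&=W(v,z)\Lambda(u,w)+W(v,w)\Lambda(u,z)+W(u,z)\Lambda(v,w)+W(u,w)\Lambda(v,z),\\
H(vu,w)&=W(v,w)\Lambda(u,w)+W(u,w)\Lambda(v,w),\\
H(u,zw)&=W(u,z)\Lambda(u,w)+W(u,w)\Lambda(u,z),\\
H(u,w)&=W(u,w)\Lambda(u,w).
\end{align*}
The right-hand side of~(\ref{eq:key}) thus expands into nine terms. One is~$W(v,z)\Lambda(u,w)^2$. The
other eight cancel, as they consist of two copies of each of
\begin{gather*}
W(v,w)\Lambda(u,w)\Lambda(u,z),\qquad W(u,z)\Lambda(u,w)\Lambda(v,w),\\
W(u,w)\Lambda(u,w)\Lambda(v,z),\qquad W(u,w)\Lambda(u,z)\Lambda(v,w).
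\end{gather*}
In~(\ref{eq:key2}), the two copies of~$W(u,w)\Lambda(u,w)\Lambda(v,w)$ cancel in the same way.
\end{proof}

We can now prove the main lemma.

\begin{lemma}\label{lm:essential}
There are at most~$16k^2d$ essential vertices.
\end{lemma}
\begin{proof}
Let~$Z$ be the set of essential vertices. For each~$v\in Z$, choose neighbours~$u_v,w_v$ in~$\Gamma$
with $\Lambda(u_v,w_v)\ne0$. Define matrices~$P$ and~$A$, indexed by~$Z$, by
\[
P(v,z)=W(v,z)\,\Lambda(u_v,w_z)^2,\qquad A(v,z)=P(v,z)\,\Lambda(w_v,u_z)^2 .
\]
We show that~$A$ has rank at most~$16k^2d$, and that it is non-singular.

Apply~(\ref{eq:key}) to the edges~$vu_v$ and~$zw_z$. This expresses~$P$ as a sum of four entrywise
products. In each of them, one factor is obtained from~$\Lambda$ and the other from~$H$ by selecting
rows and columns, possibly with repetitions. By~(\ref{eq:hadamard}) and Lemma~\ref{lm:ranks}, we get
$\rank P\le4\cdot2k\cdot d$. The matrix with entries~$\Lambda(w_v,u_z)^2$ has rank at most~$2k$, by the
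second part of~(\ref{eq:hadamard}). Hence~$\rank A\le16k^2d$.

Now suppose that~$Ac=0$ for some~$c\in\F^Z$, and put~$b_v=c_v\,\Lambda(u_v,w_v)^2$. Since~$W$
and~$\Lambda$ are symmetric, so is~$A$. The off-diagonal terms of~$c^\tr Ac$ therefore cancel in pairs,
and
\[
0=c^\tr Ac=\sum_{v\in Z}c_v^2\,A(v,v)=\sum_{v\in Z}b_v^2\,W(v,v).
\]
Differentiate this equation with respect to~$y_z$, for~$z\in Z$. By~(\ref{eq:diff}), we have
$\partial_z(b_v^2)=0$ and $\partial_zW(v,v)=W(z,v)^2$. Thus
\[
0=\sum_{v\in Z}b_v^2\,W(z,v)^2=\Bigl(\sum_{v\in Z}W(z,v)\,b_v\Bigr)^2
\qquad\text{for every }z\in Z .
\]
This says that~$W[Z]\,b=0$. As~$W[Z]$ is non-singular, we get~$b=0$ and hence~$c=0$. So
$|Z|=\rank A\le16k^2d$.
\end{proof}

\subsection{Polynomial kernel}

Call an instance \emph{reduced} if neither rule applies to it. Lemma~\ref{lm:essential} bounds the
number of vertices of a reduced instance, and Lemma~\ref{lm:identity} shows that its average degree
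is small.

\begin{lemma}\label{lm:size}
A reduced instance satisfies~$|U|\le16k^2d+2k$ and~$|E(\Gamma)|\le2k|U|+d+d^2$.
\end{lemma}
\begin{proof}
Since Rule~\ref{rule:add} does not apply, $\xi_{uw}\notin\LL$ for all distinct non-adjacent~$u,w\in U$,
and so $\Lambda(u,w)\ne0$ for all such pairs. Since Rule~\ref{rule:delete} does not apply, every
vertex of~$U\setminus T$ has two distinct non-adjacent neighbours, which lie in~$U$. Every such vertex is
therefore essential, and the first bound follows from Lemma~\ref{lm:essential}.

For the second bound, choose a set~$B$ of at most~$d$ elements such that the matrices~$\xi_\beta$,
$\beta\in B$, form a basis of~$\LL$. Let~$\F_0$ be the subfield of~$\F$ generated by the entries of the
vectors~$a_v$, the coefficients of~$\lambda$, and the entries of~$H[B]$. These are at most
$2k|U|+d+d^2$ generators. The entries of~$\Lambda$ and of every~$\xi_\alpha$ lie in~$\F_0$, and hence so do
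the coordinates of~$\xi_\alpha$ in our basis. By Lemma~\ref{lm:ranks}, applied to rows and then to
columns, all entries of~$H$ lie in~$\F_0$.

We claim that~$W(v,z)\in\F_0$ for all~$v,z\in U$. If~$v\in T$, then~$W(v,z)$ is an entry of~$a_z$.
Otherwise, let~$u,w$ be distinct non-adjacent neighbours of~$v$, so that~$\Lambda(u,w)\ne0$. If~$z$ is
adjacent to~$w$, the claim follows from~(\ref{eq:key}). If~$z=w$, it follows from~(\ref{eq:key2}). In
the remaining case~$\Lambda(w,z)\neq0$, and it follows from~(\ref{eq:key2}) applied to the edge~$vw$ and
the vertex~$z$.

Hence all entries of~$M=W^{-1}$ lie in~$\F_0$. They include the~$|E(\Gamma)|$ algebraically independent
variables~$x_e$, so~$|E(\Gamma)|$ is at most the number of generators.
\end{proof}

\begin{theorem}\label{th:kernel}
\KC{} has a randomized kernel with~$\Oh(k^4)$ vertices and~$\Oh(k^5)$ edges. It has no false
negatives, and on an input with~$n$ vertices the probability of a false positive is at most~$2^{-n}$.
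\end{theorem}
\begin{proof}
Apply Lemma~\ref{lm:normal}. This only increases the number of vertices, so we may let~$n$ denote the
new number. Then apply the two rules for as long as possible. Each pair becomes an edge at most once
and each vertex is deleted at most once, so there are~$\Oh(n^2)$ applications.

Rule~\ref{rule:delete} is tested directly. To test Rule~\ref{rule:add} for a pair~$u,w$, compare the
rank of the family of all~$\xi_\alpha$ with the rank after~$\xi_{uw}$ is added. Multiplied
by~$(\det M)^2$, these matrices become vectors with~$d$ coordinates, each a sum of at most two products
of two cofactors of~$M$. The coordinates are thus polynomials of degree at most~$2n$, and they can be
evaluated in polynomial time. We compute each rank by a fresh random evaluation over~$\GF(2^\ell)$,
which errs with probability at most~$2nd/2^\ell$. There are~$\Oh(n^4)$ rank computations in all, so
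for a suitable~$\ell=\Oh(n)$ they are all correct with probability at least~$1-2^{-n}$.

In that event, the final instance is reduced, and it is equivalent to the input by
Lemma~\ref{lm:safe}. Since~$d=\Oh(k^2)$, it has~$\Oh(k^4)$ vertices and~$\Oh(k^5)$ edges by
Lemma~\ref{lm:size}. If the final instance violates the bounds of that lemma, then some rank was
wrong, and we output a fixed positive instance instead. Finally, adding an edge never destroys a
$K$-cycle, and Rule~\ref{rule:delete} is always applied correctly. So a positive instance stays
positive for all random choices.
\end{proof}

We remark that if the rules are tried in a fixed order, then all runs with correct ranks produce
the same graph. A~$K$-cycle of this graph is thus a witness of~$\Oh(k^4\log k)$ bits for the original
instance, which can be checked in randomized polynomial time. The lack of a short witness was
pointed out in~\cite{Wahlstrom13} as an obstacle to a kernel.

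\subsection{A near-quadratic compression}

The compression of~\cite{Wahlstrom13} stores~$\Oh(k^2)$ elements of a field with more than~$n$
elements, where~$\log n$ can be as large as~$k$. Running it after Theorem~\ref{th:kernel} already
gives~$\Oh(k^2\log k)$ bits, but with errors on both sides. The following direct argument keeps the
error one-sided.

\begin{theorem}\label{th:compress}
\KC{} has a randomized compression of size~$\Oh(k^2\log k)$. It has no false positives, and the
probability of a false negative is at most~$1/k$.
\end{theorem}
\begin{proof}
Make the instance normal, subdivide every edge of~$\Gamma$ once, and set all variables~$x_e$ of the
resulting instance to~$1$. Write~$U=\{1,\dots,m\}$. By~(\ref{eq:Q}), $Q$ is now a multilinear polynomial
in~$y_1,\dots,y_m$, and it is zero if the instance is negative. If the instance is positive, the terms
of largest degree in~(\ref{eq:Q}) are those where~$C$ is a shortest~$K$-cycle and~$\mu$ is empty. After
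the subdivision, distinct~$K$-cycles have distinct vertex sets. So these terms do not cancel,
and~$Q\ne0$.

Let~$q$ be the least power of two with~$q\ge2kd+2$. For~$i=1,\dots,m$ in turn, we substitute a value
$c\in\GF(q)$ for~$y_i$, keeping~$\det M\ne0$. Before step~$i$, all matrices are over
$\GF(q)(y_i,\dots,y_m)$, and we still have~$Q=\det M\cdot f(S)$ and~$\partial_jS=\xi_j$ for~$j\ge i$. At
this point, let~$r_i$ be the rank of~$\xi_i,\dots,\xi_m$, and~$r_i'$ the rank of~$\xi_{i+1},\dots,\xi_m$;
let~$r_{m+1}=0$. A substitution cannot increase a rank, so $r_{i+1}\le r_i'\le r_i\le d$. There are two
kinds of steps.

If~$r_i'<r_i$, choose~$c$ uniformly among the values that keep~$\det M\neq0$. Both~$\det M$ and~$Q$ have
degree at most one in~$y_i$. Hence there are at least~$q-1$ such values, and at most one of them turns
a non-zero~$Q$ into zero. There are at most~$d$ steps of this kind.

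If~$r_i'=r_i$, choose any~$c$ that keeps~$\det M\ne0$ and gives~$r_{i+1}=r_i$. Such a value exists.
Indeed, the coordinates of the vectors~$(\det M)^2\xi_j$, $j>i$, have degree at most two in~$y_i$, so a
non-zero minor of order~$r_i$ has degree at most~$2d$ in~$y_i$. At most~$2d+1<q$ values are thus
excluded. After the substitution, the rank of~$\xi_i,\dots,\xi_m$ is at most~$r_i=r_{i+1}$, so~$\xi_i$ is
still in the span of~$\xi_{i+1},\dots,\xi_m$.

We claim that a step of the second kind never turns a non-zero~$Q$ into zero. If it did, we would have
$Q=(y_i-c)R$ for a non-zero polynomial~$R$ not involving~$y_i$, and so $f(S)=(y_i-c)R/\det M$.
Differentiate this equation and then substitute~$y_i=c$. With~$\varphi$ the differential of~$f$ at the
resulting matrix~$S$, we get
\[
\varphi(\xi_j)=0\quad\text{for all }j>i,\qquad \varphi(\xi_i)=R/\det M\ne0 .
\]
This is impossible, since~$\xi_i$ is in the span of the others.

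After step~$m$, the matrix~$S$ is over~$\GF(q)$. We output~$S$ and a description of the field, using
$\Oh(k^2\log q)=\Oh(k^2\log k)$ bits. The question is whether~$f(S)\ne0$.

Each step can be carried out by trying all~$q$ values. We test ranks, and whether~$\det M\ne0$, by
random evaluation over an extension of~$\GF(q)$, large enough that all tests are correct with
probability at least~$1-1/(2k)$. If no suitable value is found in some step, or if the final~$M$ is
singular, we output a fixed negative instance. For a negative input~$Q$ is zero throughout, so the
output is always negative. For a positive input, the output is negative with probability at most
$d/(q-1)+1/(2k)\le1/k$.
\end{proof}

\section{Conclusions}

We have given a randomized polynomial kernel for \KC{}, based on two reduction rules, and a
randomized compression of near-quadratic size. In particular, \KC{} does not separate randomized
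polynomial compression from randomized polynomial kernelization.

The strongest result one could hope for is a deterministic kernel of size~$k^{2+o(1)}$, and we fall
short of it in two respects. First, the kernel takes~$\Oh(k^5\log k)$ bits. Only the compression
reaches the exponent~$2$, and we do not know whether Lemma~\ref{lm:essential} is tight. Second,
although the rules and the size bounds involve no randomness, we do not know how to test
Rule~\ref{rule:add} deterministically in polynomial time. Koana and Kumabe~\cite{KoanaK26} recently
derandomized the matroid-based kernel for \textsc{Odd Cycle Transversal}, and it would be interesting
to see whether their methods can be adapted to the space~$\LL$.

Finally, our rules preserve neither the length nor the parity of a~$K$-cycle, so they do not address
the questions about these variants raised in~\cite{Wahlstrom13}.

\end{document}
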